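# Sets denser than Behrend's that meet every long progression: a new lower bound for $w(3,k)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the van der Waerden number $w(3,k)$ exceeds $k^{0.1397\log_2 k}$ for all large $k$. The best previous bound, due to Cao and building on work of Green and Hunter, was $k^{c\log_2k}$ for a small unspecified constant $c$; that proof gives a value below $10^{-8}$. The constant $1/8$ corresponds to the density of Behrend's progression-free sets, and we pass it. The constant $0.1472$ would improve the best known lower bound for $r_3(N)$.

## 1. Introduction

Throughout, $\log=\log_2$, $[N]=\{1,\dots,N\}$, and a $k$-AP is a $k$-term arithmetic progression with nonzero difference. Let $w(\ell,k)$ be the least $N$ such that every blue–red colouring of $[N]$ contains a blue $\ell$-AP or a red $k$-AP. Thus $w(3,k)>N$ if and only if some 3-AP-free subset of $[N]$ meets every $k$-AP in $[N]$. Let $r_\ell(N)$ be the largest size of an $\ell$-AP-free subset of $[N]$.

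### Previous results

Green [5] proved the first superpolynomial bound, $w(3,k)\ge k^{c(\log k/\log\log k)^{1/3}}$. Hunter [7] improved it to $k^{c\log k/\log\log k}$. Recently Cao [2] proved
$$w(3,k)\ge k^{c\log k}\tag{1}$$
for some absolute $c>0$. Cao does not optimise the constant, and the parameters in [2] give a value below $10^{-8}$. In the other direction, Raghavan's refinement [10] of the Kelley–Meka theorem [8] gives $w(3,k)\le \exp((\log k)^{6+o(1)})$.

A set meeting every $k$-AP in $[N]$ has at least $\lfloor N/k\rfloor$ elements. Hence (1) implies
$$r_3(N)\ge N\,2^{-(C+o(1))\sqrt{\log N}}\tag{2}$$
with $C=c^{-1/2}$. The known values of $C$ in (2) are as follows.

| Construction | $C$ | $1/C^2$ |
|---|---|---|
| Behrend [1] | $2\sqrt2$ | $1/8$ |
| Elsholtz, Hunter, Proske and Sauermann [3] | $2.6665\ldots$ | $0.1406\ldots$ |
| Elsholtz and Roth [4] | $2.6068\ldots$ | $0.1471\ldots$ |

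So, short of a new lower bound for $r_3(N)$, the most one can prove is (1) with $c=0.1471\ldots$. We obtain about 95% of this value.

### New results

**Theorem 1.** For all sufficiently large $k$,
$$w(3,k)>k^{0.1397\log k}.$$
In particular, for large $N$ there is a 3-AP-free subset of $[N]$ that meets every progression in $[N]$ of length at least $2^{2.676\sqrt{\log N}}$.

This follows from a general statement. Let $\mathbb T=\mathbb R/\mathbb Z$, and for $x\in\mathbb T^b$ let $\|x\|$ be the Euclidean distance from $x$ to $0$ in the torus. Call $\beta>0$ *admissible* if, for some $b\geq1$, there are a measurable set $T\subseteq\mathbb T^b$ of measure at least $2^{-\beta b}$ and a bounded measurable function $\varphi:T\to[0,\infty)$ such that
$$\varphi(x)+\varphi(z)-2\varphi(y)\ge\|x-z\|^2\quad\text{whenever }x,y,z\in T\text{ and }x+z=2y.\tag{3}$$
These are the building blocks introduced in [3]. We use three examples.

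* The value $\beta=1$ is admissible: take $T=[0,\frac12)$ and $\varphi(x)=2x^2$.
* By [3, Proposition 2.2], for every $\varepsilon\in(0,1)$ there is such a pair $(T,\varphi)$ with $b=2$ and measure at least $7/24-\varepsilon$. So $\beta=0.8889>\frac12\log\frac{24}7$ is admissible.
* Elsholtz and Roth construct a subset of $\mathbb T^{1000}$ of measure greater than $0.55497^{1000}$ [4, Theorem 1.1(c)]. After removal of a set of arbitrarily small measure, it carries such a function $\varphi$ [4, Section 6]. Since $2^{-0.85}<0.5548$, the value $\beta=0.85$ is admissible.

**Theorem 2.** Let $\beta$ be admissible. Suppose that $0<\delta<1$ and $\tau,c>0$ satisfy
$$c<\delta(1-\delta)\qquad\text{and}\qquad \delta+\beta\tau+\frac{2c}{\delta+\tau}<1.\tag{4}$$
Then $w(3,k)>k^{c\log k}$ for all sufficiently large $k$.

The following choices satisfy (4).

| $\beta$ | $\delta$ | $\tau$ | $c$ | $\delta(1-\delta)$ | $\delta+\beta\tau+\frac{2c}{\delta+\tau}$ |
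|---|---|---|---|---|---|
| $1$ | $1/4$ | $1/4$ | any $c<1/8$ | $3/16$ | $1/2+4c$ |
| $0.8889$ | $0.162$ | $0.39$ | $0.1356$ | $0.135756$ | $<0.99998$ |
| $0.85$ | $0.168$ | $0.405$ | $0.1397$ | $0.139776$ | $<0.9999$ |

The last row proves Theorem 1. The first row uses neither of the preprints [3, 4]. It gives
$$w(3,k)\ge k^{(1/8-o(1))\log k},$$
which matches Behrend's constant exactly. The second row passes that constant without using [4].

We also prove a transference result, with a larger loss, that applies to progression-free sets of any kind.

**Theorem 3.** Fix $\ell\ge3$ and $C\ge1$. If $r_\ell(N)\ge N2^{-(C+o(1))\sqrt{\log N}}$, then
$$w(\ell,k)\ge k^{((C+1/C)^{-2}-o(1))\log k}.$$

For example, Rankin's bound $r_5(N)\ge N\exp(-O((\log N)^{1/3}))$ [11] gives $w(5,k)\ge k^{(1/4-o(1))\log k}$.

### Method

Both theorems rest on the following proposition. Here $|\cdot|$ on $\mathbb R^d$ is the Euclidean norm.

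**Proposition 4.** Fix $0<\delta<1$, $0<c<\delta(1-\delta)$ and $\varepsilon>0$. Let $k$ be sufficiently large, and put
$$N=\lfloor k^{c\log k}\rfloor,\qquad d=\lfloor\delta\log k\rfloor .$$
For every $\eta>0$ there are disjoint sets $E_1,\dots,E_J\subseteq[N]$ with union $E$, a map $x:E\to\mathbb R^d$ with $|x(n)|\le\sqrt d$ for all $n$, and a set $H\subseteq[N]$ with $|H|\le4N(2\eta)^d$, such that:

**(a)** If $n_1,n_2,n_3\in E$ and $n_1+n_3=2n_2$, then all three lie in the same $E_j$, and $x(n_1)+x(n_3)=2x(n_2)$.

**(b)** If $n<n'$ lie in the same $E_j$ and $|x(n')-x(n)|\le\eta$, then $n'-n\in H$.

**(c)** For every $k$-AP $P\subseteq[N]$, at least $d^3$ indices $j$ satisfy $|P\cap E_j|\ge k^{1-\delta-\varepsilon}$.

Given this, we place an independent random progression-free set inside each $E_j$.

Mapping $[N]$ to a torus by a random rotation follows Green and Wolf [6]. The use of many centres is due to Green [5], and the idea of making an independent random choice at each centre is due to Hunter [7]. The constructions in [2, 5, 7] use exponentially many well-separated small balls or boxes in the standard torus, which costs a constant factor in the exponent.

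We use the torus of a random lattice instead. There a single ball, of essentially the largest volume $2^{-d}$ that permits no wrap-around, is spread out in every quotient torus of dimension up to $(1-o(1))d$. A weighted form of Green's count of independent resonant frequencies shows that the ball is also spread out along every $k$-AP. Polynomially many centres then suffice, and progressions between different centres can be removed by deletion.

The cost is a density factor of $2^{-(1+o(1))d}$, which is what $d$ coordinates cost in Behrend's construction anyway. By (a), we can reuse these $d$ coordinates as Behrend coordinates. The remaining gap to $0.1471\ldots$ arises because they do not benefit from the improved building blocks.

## 2. Three facts about lattices

A *random lattice* in $\mathbb R^d$ is a lattice of determinant $1$ drawn from the $\mathrm{SL}_d(\mathbb R)$-invariant probability measure. The dual $\Lambda^*$ of a random lattice $\Lambda$ has the same distribution. The determinant of a lattice of lower rank is its covolume in its span.

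**Fact A** (Siegel [14]). If $\Lambda$ is a random lattice in $\mathbb R^d$, $d\ge2$, and $F\ge0$ is a Borel function, then
$$\mathbb E\sum_{\lambda\in\Lambda\setminus\{0\}}F(\lambda)=\int_{\mathbb R^d}F.$$

**Fact B** (Shapira and Weiss [13, Proposition 3], based on work of Thunder; see also [9, Theorem 3.1]). There is an absolute $c_1>0$ with the following property. With probability tending to $1$ as $d\to\infty$, every sublattice $L$ of a random lattice in $\mathbb R^d$, of any rank $r\ge1$, satisfies
$$(\det L)^{1/r}\ge c_1d^{(1-r/d)/2}.$$

**Fact C** (the reverse Minkowski theorem of Regev and Stephens-Davidowitz [12]). There is an absolute $C_1$ with the following property. If $L$ is a lattice of rank $r\ge1$ and all its nonzero sublattices have determinant at least $1$, then
$$\sum_{y\in L}e^{-\pi t^2|y|^2}\le\frac32\qquad\text{for all }t\ge C_1\log(2r).$$

Facts B and C were combined in a similar way, for a different purpose, by Lovett and Regev [9].

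## 3. Proof of Proposition 4

Fix $0<\gamma<\min(\varepsilon,1/4)$ so small that
$$c<c':=(1-\gamma)\,\delta\,\bigl(1-(1+\gamma)\delta\bigr).\tag{5}$$
Implied constants may depend on the fixed parameters. Note that $\log N=O(d^2)$, and that there are at most $N^2$ $k$-APs in $[N]$.

### 3.1. The lattice

Let $B\subset\mathbb R^d$ be the closed ball about $0$ of volume $2^{-(1+\gamma)d}$. Its radius is less than $\sqrt d$, and $2B=B+B$ has volume $2^{-\gamma d}$. Write the radius of $2B$ as $s\sqrt{d/(2\pi)}$. Then $\operatorname{vol}(2B)=s^d(d/2)^{d/2}/\Gamma(d/2+1)$, so Stirling's formula gives, for large $d$,
$$2^{-\gamma d}\le s^de^{d/2}\le d\,2^{-\gamma d}.\tag{6}$$
In particular, $s\ge2^{-1/4}e^{-1/2}>1/2$.

For a lattice $\Lambda$, define
$$S=\{y\in B:\ 2y+\lambda\notin2B\text{ for all }\lambda\in\Lambda\setminus\{0\}\},\qquad\sigma=\operatorname{vol}(S).$$

**Lemma 5.** There is a lattice $\Lambda\subset\mathbb R^d$ of determinant $1$ such that:

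1. $\sigma\ge\frac12\operatorname{vol}(B)$;
2. $\sum_{\xi\in\Lambda^*}e^{-\pi s^2|\xi|^2}\le8\cdot2^d$;
3. $\sum_{\xi\in\Lambda^*\cap W}e^{-\pi|\xi|^2/16}\le3/2$ for every subspace $W\subseteq\mathbb R^d$ with $\dim W\le(1-\gamma)d$.

*Proof.* Take $\Lambda$ random. By Fact A,
$$\mathbb E\operatorname{vol}(B\setminus S)\le\int_B\mathbb E\sum_{\lambda\ne0}1_{2B}(2y+\lambda)\,dy=2^{-\gamma d}\operatorname{vol}(B).$$
So part 1 holds with probability $1-o(1)$. By Fact A for $\Lambda^*$, the sum in part 2 has expectation $1+s^{-d}\le2\cdot2^d$. So part 2 holds with probability at least $3/4$.

With probability $1-o(1)$, the lattice $\Lambda^*$ satisfies the conclusion of Fact B. Assume that it does, and put $\rho=c_1d^{\gamma/2}$. Let $\dim W\le(1-\gamma)d$; we may assume $\Lambda^*\cap W\neq\{0\}$. Every nonzero sublattice of $\rho^{-1}(\Lambda^*\cap W)$ then has determinant at least $1$. For large $d$ we have $\rho/4\ge C_1\log(2d)$, so Fact C with $t=\rho/4$ gives part 3. ∎

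Fix this lattice, and give $G=\mathbb R^d/\Lambda$ its Haar probability measure. A bar denotes the image in $G$ of a point or subset of $\mathbb R^d$. By the definition of $S$,
$$y_1,y_2,y_3\in S,\quad \bar y_1+\bar y_3=2\bar y_2\quad\Longrightarrow\quad y_1+y_3=2y_2.\tag{7}$$
Taking $y_1=y_3$ shows that $S$ maps injectively to $G$. Thus $\overline S$ has measure $\sigma$, and $f=\sigma^{-1}1_{\overline S}$ is a probability density on $G$.

Write $\mathrm e(t)=e^{2\pi it}$. The characters of $G$ are $z\mapsto \mathrm e(\xi\cdot z)$ for $\xi\in\Lambda^*$. For $v>0$, define the periodised Gaussian
$$g_v(\bar y)=v^{-d}\sum_{\lambda\in\Lambda}e^{-\pi|y+\lambda|^2/v^2}=\sum_{\xi\in\Lambda^*}e^{-\pi v^2|\xi|^2}\mathrm e(\xi\cdot y),$$
where the second equality is Poisson summation. Keeping one term of the first sum shows that $g_s\ge s^{-d}e^{-d/2}$ on $\overline{2B}$ and $g_{s/2}\ge(s/2)^{-d}e^{-d/2}$ on $\overline B$. By (6) and Lemma 5(1),
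$$1_{\overline{2B}}\le d\,2^{-\gamma d}g_s,\qquad f\le2d\,g_{s/2}.\tag{8}$$

Give each $\xi\in\Lambda^*$ the weight
$$a_\xi=|\hat f(\xi)|^2+e^{-\pi s^2|\xi|^2}.$$

**Lemma 6.** We have $\sum_{\xi\in\Lambda^*}a_\xi\le10\cdot2^{(1+\gamma)d}$. If $W$ is a subspace with $\dim W\le(1-\gamma)d$, then $\sum_{\xi\in\Lambda^*\cap W}a_\xi\le4d$.

*Proof.* By Parseval, $\sum_\xi|\hat f(\xi)|^2=1/\sigma\le2\cdot2^{(1+\gamma)d}$. Together with Lemma 5(2), this proves the first claim.

Let $L=\Lambda^*\cap W$, and let $\nu$ be the Haar probability measure on the annihilator of $L$ in $G$, so that $\hat\nu=1_L$. The function $f*\nu$ is nonnegative and has integral $1$. By (8), the bound $s>1/2$ and Lemma 5(3),
$$f*\nu\le2d\,g_{s/2}*\nu\le2d\sum_{\xi\in L}e^{-\pi s^2|\xi|^2/4}\le3d.$$
Hence
$$\sum_{\xi\in L}|\hat f(\xi)|^2=\int_G(f*\nu)^2\le3d.$$
The Gaussian terms contribute at most $3/2$, again by Lemma 5(3). ∎

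### 3.2. The rotation

For $t\in\mathbb T$, let
$$K(t)=\Bigl|\frac1k\sum_{i=0}^{k-1}\mathrm e(it)\Bigr|^2=\sum_{|i|<k}\frac{k-|i|}{k^2}\,\mathrm e(it).$$
Then $0\le K\le1$ and $\int_{\mathbb T}K=1/k$. For $\alpha\in G$, put
$$X(\alpha)=\sum_{\xi\in\Lambda^*}a_\xi K(\xi\cdot\alpha).$$

**Lemma 7.** If $\alpha$ is uniform in $G$, then $\mathbb P(X(\alpha)>5d)=o(1/N)$.

*Proof.* Let $r=\lceil(1-\gamma)d\rceil$, and set
$$Y(\alpha)=\sum_{(\xi_1,\dots,\xi_r)}\ \prod_{i=1}^ra_{\xi_i}K(\xi_i\cdot\alpha),$$
where the sum is over ordered linearly independent $r$-tuples in $\Lambda^*$.

Suppose that $X(\alpha)>5d$. The span of at most $r-1$ vectors has total weight at most $4d$, by Lemma 6. So the sum of $a_\xi K(\xi\cdot\alpha)$ over $\xi$ outside any such span is at least $d\ge1$. Summing successively over $\xi_r,\xi_{r-1},\dots,\xi_1$ gives $Y(\alpha)\ge1$.

For linearly independent $\xi_1,\dots,\xi_r$, the point $(\xi_i\cdot\alpha)_{i\le r}$ is uniform in $\mathbb T^r$, since every nontrivial character of it has mean zero. By Markov's inequality and Lemma 6,
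$$\mathbb P(X>5d)\le\mathbb EY\le\Bigl(\frac{10\cdot2^{(1+\gamma)d}}k\Bigr)^r=2^{-(c'+o(1))(\log k)^2}.$$
This is $o(1/N)$ by (5). ∎

For $\theta\in G$, let $H$ be the set of $h\in[N]$ such that $h\theta=\bar y$ for some $y$ with $|y|\le\eta$. If $\theta$ is uniform, then so is $h\theta$ for each $h\ge1$, and therefore $\mathbb E|H|\le N(2\eta)^d$. By Markov's inequality, Lemma 7 and a union bound, we can fix $\theta$ such that
$$|H|\le4N(2\eta)^d,\qquad X(h\theta)\le5d\quad\text{for all }1\le h\le2N.\tag{9}$$
Put $\mu=10d^22^{-\gamma d}$.

**Lemma 8.** Let $P\subseteq[N]$ be a $k$-AP.

1. If $u$ is uniform in $G$, then with probability at least $1/(20d)$,
$$\#\{n\in P:n\theta-u\in\overline S\}\ge\sigma k/2.$$
2. For $m\in\{1,2\}$ and every $z\in G$,
$$\#\{n\in P:mn\theta+z\in\overline{2B}\}\le\mu k.$$

*Proof.* Let $h>0$ be the difference of $P$.

For part 1, the count is $Z(u)=\sigma\sum_{n\in P}f(n\theta-u)$, which has mean $\sigma k$. By Parseval and (9),
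$$\mathbb EZ^2=(\sigma k)^2\sum_\xi|\hat f(\xi)|^2K(\xi\cdot h\theta)\le5d(\sigma k)^2.$$
The Paley–Zygmund inequality gives $\mathbb P(Z\ge\frac12\mathbb EZ)\ge1/(20d)$.

For part 2, let $n_0$ be a middle term of $P$, so that $P\subseteq\{n_0+ih:|i|\le k/2\}$. Put $z'=mn_0\theta+z$ and $\alpha=mh\theta$. Since $g_s\ge0$,
$$\begin{aligned}
\sum_{n\in P}g_s(mn\theta+z)&\le2k\sum_{|i|<k}\frac{k-|i|}{k^2}\,g_s(z'+i\alpha)\\
&=2k\sum_\xi e^{-\pi s^2|\xi|^2}\mathrm e(\xi\cdot z')K(\xi\cdot\alpha)\\
&\le2kX(\alpha)\le10dk.
\end{aligned}$$
Now apply the first inequality in (8). ∎

### 3.3. The centres

Let $J=d^5$, and choose $u_1,\dots,u_J\in G$ independently and uniformly. For $i,j,l\in[J]$, define
$$F_j=\{n\in[N]:n\theta-u_j\in\overline S\},\qquad M_{il}=\{n\in[N]:2n\theta-u_i-u_l\in\overline{2B}\},$$
and
$$E_j=F_j\setminus\bigcup_{(i,l)\ne(j,j)}M_{il}.$$
Since $F_i\subseteq M_{ii}$, the sets $E_j$ are disjoint. For $n\in E_j$, let $x(n)$ be the unique point of $S$ whose image in $G$ is $n\theta-u_j$. Then $|x(n)|\le\sqrt d$.

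*Property (a).* Suppose that $n_1\in E_i$, $n_2\in E_j$, $n_3\in E_l$ and $n_1+n_3=2n_2$. Then $2n_2\theta-u_i-u_l$ is the image of $x(n_1)+x(n_3)\in2B$. So $n_2\in M_{il}$, which forces $i=l=j$. Now (7) gives $x(n_1)+x(n_3)=2x(n_2)$.

*Property (b).* If $n,n'\in E_j$, then $(n'-n)\theta$ is the image of $x(n')-x(n)$. So (b) follows from the definition of $H$.

*Property (c).* Fix a $k$-AP $P\subseteq[N]$. It suffices to show that (c) fails for $P$ with probability $2^{-\Omega(d^3)}$, because there are only $2^{O(d^2)}$ choices of $P$.

Call $j$ *rich* if $|P\cap F_j|\ge\sigma k/2$. These events are independent, and each has probability at least $1/(20d)$ by Lemma 8(1). By the Chernoff bound,
$$\mathbb P(\text{fewer than }d^4/40\text{ indices are rich})\le e^{-d^4/160}.\tag{10}$$

Say that a pair $(i,l)\ne(j,j)$ *spoils* $j$ if
$$|P\cap F_j\cap M_{il}|>\frac{\sigma k}{4J^2}.$$
We claim that, for any fixed values of all the centres other than $u_j$,
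$$\mathbb P_{u_j}\bigl((i,l)\text{ spoils }j\bigr)\le4J^2\mu.\tag{11}$$
Indeed, $n\in F_j$ means that $u_j=n\theta-\bar y$ for a unique $y\in S$. After this substitution, $2n\theta-u_i-u_l$ takes the form $mn\theta+z(y)$, where:

* $m=2$ and $z(y)=-u_i-u_l$, if $j\notin\{i,l\}$;
* $m=1$ and $z(y)=\bar y-u_l$, if $i=j\ne l$;
* $m=1$ and $z(y)=\bar y-u_i$, if $l=j\ne i$.

In each case $z(y)$ does not depend on $n$. By Lemma 8(2),
$$\mathbb E_{u_j}|P\cap F_j\cap M_{il}|=\int_S\#\{n\in P:mn\theta+z(y)\in\overline{2B}\}\,dy\le\sigma\mu k.$$
Markov's inequality gives (11).

Suppose that at least $5d^2$ indices are spoiled. For each spoiled $j$, choose a pair $(i_j,l_j)$ that spoils it. Form a graph on the spoiled indices by joining $j$ to those of $i_j,l_j$ that are spoiled and different from $j$. Every subgraph has at most twice as many edges as vertices, and so has a vertex of degree at most $4$. The graph is therefore 5-colourable, and it has an independent set $I$ of size $d^2$. For every $j\in I$, each of $i_j,l_j$ is either equal to $j$ or outside $I$.

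There are at most $J^{3d^2}$ choices of a set $I$ of size $d^2$ and pairs $(i_j,l_j)\neq(j,j)$, for $j\in I$, with this last property. Fix one choice, and condition on the centres with indices outside $I$. For $j\in I$, the event that $(i_j,l_j)$ spoils $j$ now depends only on $u_j$. These events are thus conditionally independent, and (11) applies to each. Hence
$$\mathbb P(\text{at least }5d^2\text{ indices are spoiled})\le(4J^5\mu)^{d^2}=2^{-\gamma d^3+O(d^2\log d)}.\tag{12}$$

Outside the events in (10) and (12), at least $d^4/40-5d^2\ge d^3$ indices are rich and not spoiled. Each such index $j$ satisfies
$$|P\cap E_j|\ge\frac{\sigma k}2-J^2\cdot\frac{\sigma k}{4J^2}=\frac{\sigma k}4\ge\frac18k^{1-(1+\gamma)\delta}\ge k^{1-\delta-\varepsilon}.$$
So some choice of centres satisfies (c) for all $P$. This proves Proposition 4. ∎

## 4. Proof of Theorem 2

Let $b,T,\varphi$ witness that $\beta$ is admissible. By (4), we can fix $\varepsilon>0$ with
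$$\delta+\beta\tau+\frac{2c}{\delta+\tau}+2\varepsilon<1.\tag{13}$$
Let $N$ and $d$ be as in Proposition 4, and put
$$D=b\Bigl\lceil\frac{\tau\log k}b\Bigr\rceil,\qquad\eta=\tfrac12(16N)^{-1/(d+D)}=k^{-c/(\delta+\tau)+o(1)}.$$
Fix the sets $E_j$, the map $x$ and the set $H$ given by Proposition 4 for this $\eta$.

Let $U=T^{D/b}\subseteq\mathbb T^D$, and let $\psi:U\to[0,\infty)$ be the sum of $\varphi$ over the $D/b$ factors. Then $\operatorname{vol}(U)\ge2^{-\beta D}$, and the pair $(U,\psi)$ satisfies (3). Put $Q=2d+D\sup\varphi=O(\log k)$.

**The random sets.** For each $j$, choose $\omega_j,\zeta_j\in\mathbb T^D$ and $\omega_j',\zeta_j'\in\mathbb T$, all independently and uniformly. For $n\in E_j$ with $n\omega_j+\zeta_j\in U$, define
$$\Phi(n)=2|x(n)|^2+\psi(n\omega_j+\zeta_j)\in[0,Q].$$
Let $A_j$ be the set of $n\in E_j$ such that
$$n\omega_j+\zeta_j\in U\qquad\text{and}\qquad n\omega_j'+\zeta_j'\in\frac{\Phi(n)}{4Q}+\Bigl[0,\frac{\eta^2}{8Q}\Bigr)\pmod1.\tag{14}$$
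Call $j$ *safe* if $\|h\omega_j\|>\eta$ for every $h\in H$. By a union bound,
$$\mathbb P(j\text{ is not safe})\le|H|(2\eta)^D\le4N(2\eta)^{d+D}=\tfrac14.\tag{15}$$
Let $A$ be the union of the sets $A_j$ over the safe indices $j$.

**The set $A$ is always 3-AP-free.** Suppose that $n_1<n_2<n_3$ is a 3-AP in $A$. By (a), it lies in a single $A_j$ with $j$ safe, and $x(n_1)+x(n_3)=2x(n_2)$. Put $\Delta=\Phi(n_1)+\Phi(n_3)-2\Phi(n_2)$. The parallelogram law and (3) give
$$|x(n_3)-x(n_1)|^2+\|(n_3-n_1)\omega_j\|^2\le\Delta\le2Q.\tag{16}$$

Taking the second difference in the second condition of (14) shows that $\Delta/(4Q)$ is at distance less than $\eta^2/(4Q)$ from an integer. Since $0\le\Delta/(4Q)\le1/2$ and $\eta^2/(4Q)<1/2$, that integer is $0$. Hence $\Delta<\eta^2$.

By (16) and (b), we now have $n_3-n_1\in H$ and $\|(n_3-n_1)\omega_j\|<\eta$. This contradicts the safety of $j$.

**With positive probability, $A$ meets every $k$-AP.** For fixed $j$, the points
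$$(n\omega_j+\zeta_j,\ n\omega_j'+\zeta_j')\in\mathbb T^{D+1},\qquad n\in E_j,$$
are uniform and pairwise independent. Whether $n\in A_j$ depends only on the point indexed by $n$. So the events $\{n\in A_j\}$, for $n\in E_j$, are pairwise independent, and each has probability exactly
$$q=\operatorname{vol}(U)\,\frac{\eta^2}{8Q}\ge k^{-\beta\tau-2c/(\delta+\tau)-o(1)}.$$

Fix a $k$-AP $P\subseteq[N]$, and let $j$ be one of the indices given by (c). By (13),
$$q\,|P\cap E_j|\ge k^{2\varepsilon-o(1)}\ge4.$$
Chebyshev's inequality gives
$$\mathbb P(P\cap A_j=\emptyset)\le\frac1{q\,|P\cap E_j|}\le\frac14.$$
Together with (15), this shows that with probability at least $1/2$, the index $j$ is safe and $A_j$ meets $P$.

These events are independent for different $j$, so $\mathbb P(P\cap A=\emptyset)\le2^{-d^3}$. Since $N^22^{-d^3}<1$, some outcome $A$ meets every $k$-AP in $[N]$.

Colour $A$ blue and its complement red. This shows that $w(3,k)\ge N+1>k^{c\log k}$, which proves Theorem 2 and hence Theorem 1. ∎

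## 5. Proof of Theorem 3

Put $\delta=1/(1+C^2)$, and fix $0<c<\delta(1-\delta)=(C+1/C)^{-2}$. Then $C\sqrt c<1-\delta$, so we can fix $\varepsilon>0$ with $C\sqrt c+\delta+2\varepsilon<1$. Apply Proposition 4 with $\eta=1$.

Take a prime $p$ with $2N<p\le4N$, and an $\ell$-AP-free set $R\subseteq[N]$ of size $r_\ell(N)$. Since $p>2N$, a congruence $n_1+n_3\equiv2n_2\pmod p$ between elements of $[N]$ is an equality. So $R$ is also $\ell$-AP-free in $\mathbb Z/p\mathbb Z$, where its density is at least $k^{-C\sqrt c-o(1)}$.

Choose all $\omega_j,\zeta_j\in\mathbb Z/p\mathbb Z$ independently and uniformly, and set
$$A_j=\{n\in E_j:n\omega_j+\zeta_j\in R\},\qquad A=\bigcup_{j:\ \omega_j\ne0}A_j.$$
By (a), applied to consecutive triples, any $\ell$-AP in $A$ lies in a single $A_j$ with $\omega_j\ne0$. It would then map to an $\ell$-AP in $R$. So $A$ is $\ell$-AP-free.

For fixed $j$, the events $\{n\in A_j\}$, for $n\in E_j$, are pairwise independent. If $P$ is a $k$-AP and $j$ is an index given by (c), then $\mathbb E|P\cap A_j|\ge k^{2\varepsilon-o(1)}\ge4$. By Chebyshev's inequality, with probability at least $3/4-1/p\ge1/2$ we have both $\omega_j\ne0$ and $P\cap A_j\ne\emptyset$.

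As in Section 4, $A$ misses some $k$-AP with probability at most $N^22^{-d^3}<1$. Hence $w(\ell,k)>k^{c\log k}$ for all large $k$. ∎
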